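# The spectrum of an arbitrary Steenrod-stable subring of group cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green and Leary described, up to homeomorphism, the variety of a large, homogeneous, Steenrod-closed subring of the mod $p$ cohomology of a compact Lie group. We prove their theorem for every subring closed under the reduced powers, Noetherian or not. For graded subrings we determine each stratum as a scheme, and for rings of Chern classes we compute these schemes from characters. We also determine the variety of the generalized Chern subring for every Landweber exact theory and every compact Lie group.

## 1. Results

Let $G$ be a compact Lie group, $H^*(G)=H^*(BG;\mathbb F_p)$, and $k$ an algebraically closed field of characteristic $p$. For an elementary abelian $p$-group $E$ put
$$S(E)=H^*(E)/\sqrt0=\operatorname{Sym}(E^*),\qquad E_k=E\otimes k,\qquad e_E=\prod_{0\ne\lambda\in E^*}\lambda .$$

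Call a subring $R\subseteq H^*(G)$ *stable* if it is closed under all reduced powers $P^i$ (read $Sq^i$ if $p=2$). By $\operatorname{Spec}R$ we mean the spectrum of $R$ modulo nilpotents. The closed subsets of $\operatorname{Hom}(R,k)$ are the zero sets of ideals of $R$.

Let $\mathcal C(R)$ be the category whose objects are the elementary abelian $p$-subgroups of $G$. Its morphisms are all homomorphisms $f:E\to F$ such that $f^*(r|_F)=r|_E$ in $S(E)$ for every $r\in R$.

### Previous work

* Quillen [Q] described the variety of $H^*(G)$. Green and Leary [GL, Theorem 6.1] proved that $\operatorname{colim}_{\mathcal C(R)}E_k\to\operatorname{Hom}(R,k)$ is a homeomorphism when $R$ is graded, Steenrod-closed and *large*, meaning that it contains the Chern classes of a $p$-regular representation. Largeness makes $H^*(G)$ finite over $R$ and all morphisms of $\mathcal C(R)$ injective. Leary and Semeraro [LS] applied this theorem to fusion systems.
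* Rector [R] gave a topological stratification for Noetherian unstable algebras; see also [BCHV]. Henn, Lannes and Schwartz [HLS] describe unstable algebras of finite transcendence degree, up to F-isomorphism, as limits of rings. The usual passage from such a limit to a colimit of spectra uses finiteness of the maps.
* Building on [AW], Wilkerson [W] and Neusel [N] determined the form of the normalization of a Noetherian unstable domain.
* Green, Hunton and Schuster [GHS] defined a Chern subring $\operatorname{Ch}_h(G)$ for a cohomology theory $h$. They found its variety for *finite* $G$ and the *completed* Johnson–Wilson theory $\widehat{E(n)}$. They expected the same answer for Morava $E$-theory and left the case of $E(n)$ open. Powell [P] extended their theorem to Borel constructions of finite groups.

### New results

Let $R_E$ be the image of $R$ in $S(E)$, and let $W(E)=\operatorname{Aut}_{\mathcal C(R)}(E)$. Let $N(E)$ be the largest subgroup of $E$ with $R_E\subseteq S(E/N(E))$; this is the kernel in the sense of [HLS]. It consists of the $u\in E$ such that $r(x+su)=r(x)$ for all $r\in R$, $x\in E_k$ and $s\in k$. Call $E$ *faithful* if $N(E)=0$.

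A *Frobenius subring* of $S(E)$ is a subring $\mathbb F_p[x_1^{p^{a_1}},\dots,x_d^{p^{a_d}}]$, where $x_1,\dots,x_d$ is a basis of $E^*$.

**Theorem A.** *Let $R\subseteq H^*(G)$ be any stable subring.*

1. *The natural maps*
$$\operatorname*{colim}_{\mathcal C(R)}E_k\to\operatorname{Hom}(R,k),\qquad \operatorname*{colim}_{\mathcal C(R)}\operatorname{Spec}S(E)\to\operatorname{Spec}R$$
*are homeomorphisms.*

2. *Suppose that $R$ is graded, and let $Y_E$ be the image of $\operatorname{Spec}S(E)[e_E^{-1}]$. As $E$ runs over the isomorphism classes of faithful objects, the $Y_E$ partition $\operatorname{Spec}R$ into locally closed sets. For faithful $E$ there is a smallest Frobenius subring $T_E$ containing $R_E$. With the reduced structure on $Y_E$, there is an isomorphism of schemes*
$$Y_E\cong\operatorname{Spec}\big(T_E[e_E^{-q}]\big)^{W(E)},$$
*where $q$ is any power of $p$ with $e_E^q\in T_E$. In particular, $Y_E$ is a smooth affine $\mathbb F_p$-variety of dimension $\operatorname{rank}E$.*

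Part (1) removes largeness, homogeneity and closure under the Bockstein from the Green–Leary theorem. It covers non-Noetherian rings, such as $\mathbb F_p+x\mathbb F_p[x,y]\subset H^*(U(1)^2)$. The remaining hypothesis cannot be dropped: for $R=\mathbb F_p[xy]$ the map on $k$-points is not injective.

Part (2) recovers information that a homeomorphism loses, including every residue field. For Noetherian $R$, the form $T_E^{W(E)}$ of the normalization of $R_E$ is the Wilkerson–Neusel theorem. We remove the finiteness assumption and show that $R_E$ agrees with its normalization along the whole stratum.

For Chern classes the answer is explicit. Identify $E^*$ with the group of complex characters of $E$. Write $m_\rho(\lambda)$ for the multiplicity of $\lambda$ in $\rho|_E$. Put $\delta=1$ if $p=2$ and $\delta=0$ otherwise.

**Theorem B.** *Let $R$ be generated by the Chern classes of any set $\Sigma$ of complex representations of $G$. Then $f:E\to F$ lies in $\mathcal C(R)$ if and only if $f^*(\rho|_F)\cong\rho|_E$ for all $\rho\in\Sigma$. The object $E$ is faithful if and only if it meets $\bigcap_{\rho\in\Sigma}\ker\rho$ trivially. In that case*
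$$T_E=\mathbb F_p\big[\lambda^{p^{\nu(\lambda)+\delta}}:\nu(\lambda)<\infty\big],\qquad \nu(\lambda)=\min_{\rho\in\Sigma}\operatorname{ord}_p m_\rho(\lambda).$$

For a spectrum $h$, the ring $\operatorname{Ch}_h(G)$ is generated by the images of
$$u^*:H^*(\Omega^\infty\Sigma^{2j}h;\mathbb F_p)\to H^*(G),\qquad u\in h^{2j}(BG),\ j\in\mathbb Z.$$
It is graded and stable, so Theorem A applies for every $h$. Complex $K$-theory gives the ordinary Chern subring [GHS, Proposition 1.6].

Suppose that $h$ is a homotopy commutative, complex oriented ring spectrum with even coefficients. Let $v_j$ be the coefficient of $X^{p^j}$ in its $p$-series $[p](X)$, and let $I_j=(v_0,\dots,v_{j-1})$. We call $h$ *Landweber exact* if each $v_j$ acts injectively on $h^*/I_j$. Its *height* is $\sup\{j:I_j\neq h^*\}$.

For $1\le n\le\infty$, let $\mathcal A^{(n)}$ be the category of [GL, §10]. Its morphisms are the homomorphisms $f:E\to F$ whose restriction to each subgroup of rank at most $n$ is induced by conjugation in $G$. A cohomology class is *phantom* if it vanishes on all finite subcomplexes.

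**Theorem C.** *Let $G$ be any compact Lie group.*

1. *For any spectrum $h$, a homomorphism $f:E\to F$ lies in $\mathcal C(\operatorname{Ch}_h(G))$ if and only if $f^*(u|_F)-u|_E$ is phantom for all $u\in h^{\rm even}(BG)$.*
2. *If $h$ is Landweber exact of height $n$, with $1\le n\le\infty$, then $\mathcal C(\operatorname{Ch}_h(G))=\mathcal A^{(n)}$. Hence*
$$\operatorname{Hom}(\operatorname{Ch}_h(G),k)\cong\operatorname*{colim}_{\mathcal A^{(n)}}E_k .$$

Part (2) contains both Green and Leary's description of the Chern subring and the theorem of [GHS]. It settles the cases of $E(n)$ and Morava $E$-theory.

## 2. Proof of Theorem A(1)

Let $B=\prod S(E)$, with one factor for each conjugacy class of elementary abelian $p$-subgroups. Quillen [Q] proved that there are finitely many factors and that the kernel of $H^*(G)\to B$ is nilpotent. These are the only facts about $G$ needed for Theorem A. We replace $R$ by its image in $B$.

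Let $\Phi$ be the Frobenius map on $V_k$, for an $\mathbb F_p$-vector space $V$. The total operation $P_t=\sum t^iP^i$ is a ring homomorphism sending $\lambda\in V^*$ to $\lambda+t\lambda^p$. Thus
$$r(v+t\Phi v)=\sum_i t^i(P^ir)(v)\qquad(r\in S(V)).\tag{1}$$

Call $v\in V_k$ *generic* if $\lambda(v)\ne0$ for all nonzero $\lambda\in V^*$. Every $v$ is a generic point of $\langle v\rangle_k$ for a unique subspace $\langle v\rangle\le V$. An additive polynomial $\sum a_iX^{p^i}$ acts on $V_k$ as $\sum a_i\Phi^i$.

The case $O=k$ of the first lemma is essentially Serre's theorem on invariant ideals [Se].

**Lemma 1.** *Let $O$ be a valuation ring of $k$, possibly $k$ itself. Suppose $Z\subseteq V_k$ is closed under $x\mapsto x+t\Phi x$ for all $t\in O$. If $v\in Z$, then*
$$v+\sum_{i\ge1}O\,\Phi^iv\subseteq Z.$$
*If $O=k$, then $\langle v\rangle_k\subseteq Z$.*

*Proof.* It suffices to write each $\theta=X+a_1X^p+\dots+a_mX^{p^m}\in O[X]$ as a composite of polynomials $X+tX^p$ with $t\in O$. If $\theta\neq X$, choose a nonzero root $b$. The equation $b^{-p^m}\theta(b)=0$ shows that $b^{-1}$ is integral over $O$. Hence $\eta=X-b^{1-p}X^p$ lies in $O[X]$.

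Division of additive polynomials gives $\theta=\theta'\circ\eta+cX$, and evaluation at $b$ gives $c=0$. Since $\eta$ has a compositional inverse in $O[[X]]$, the polynomial $\theta'$ has coefficients in $O$. Its linear coefficient is $1$, so induction on the degree applies.

For the last claim let $d=\dim\langle v\rangle$. A nonzero polynomial $\sum_{i=1}^d a_iX^{p^i}$ has at most $p^{d-1}$ distinct roots, so it cannot kill all $p^d$ values $\lambda(v)$. Hence $\Phi v,\dots,\Phi^dv$ form a basis of $\langle v\rangle_k$. ∎

**Lemma 2.** *(a) Every point of $\operatorname{colim}E_k$ is represented by a generic point of a faithful object.*

*(b) Let $E,F$ be faithful. If generic points $v\in E_k$ and $w\in F_k$ define the same homomorphism $R\to k$, then $w=f(v)$ for an isomorphism $f$ of $\mathcal C(R)$.*

*Proof.* (a) We may assume that $v\in E_k$ is generic. Choose a complement $E'$ to $N(E)$. The projection $E\to E'$ is a morphism of $\mathcal C(R)$ and takes $v$ to a generic point. Every $r|_E$ factors through this projection, so $N(E')\subseteq N(E)\cap E'=0$.

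(b) By (1), Lemma 1 applies to
$$Z=\{(x,y)\in(E\oplus F)_k:r(x)=r(y)\text{ for all }r\in R\}.$$
So $Z$ contains $U_k$, where $U=\langle(v,w)\rangle$. Both projections of $U$ are surjective, because $v$ and $w$ are generic.

If $(u,0)\in U$, then $r(x+su)=r(y)=r(x)$ for all $(x,y)\in U_k$ and $s\in k$. Thus $u\in N(E)=0$. By symmetry $U$ is the graph of an isomorphism $f$, and $f$ lies in $\mathcal C(R)$ because $U_k\subseteq Z$. ∎

Since $B$ need not be integral over $R$, lying over and going up are unavailable. The next two lemmas replace them.

**Lemma 3.** *The maps $\operatorname{Spec}B\to\operatorname{Spec}R$ and $\operatorname{Hom}(B,k)\to\operatorname{Hom}(R,k)$ are surjective.*

*Proof.* Let $\mathfrak q$ be a prime of $R$. The finitely many ideals $\ker(R\to S(E))$ have zero intersection, so $\mathfrak q$ contains one of them. For that $E$, choose an algebraically closed field $L\supseteq S(E)$ and a valuation ring $(O,\mathfrak m)$ of $L$ dominating $(R_E)_{\mathfrak q}$.

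Call $v\in E_L$ *good* if $r(v)\in O$ for all $r\in R$ and $\{r:r(v)\in\mathfrak m\}=\mathfrak q$. The tautological point, given by $S(E)\subseteq L$, is good. Choose a good $v$ with $\dim\langle v\rangle$ minimal.

Suppose that $\lambda(v)\notin O$ for some $\lambda\in E^*$. Then $t=-\lambda(v)^{1-p}$ lies in $\mathfrak m$. By (1), the point $v'=v+t\Phi v$ satisfies $r(v')\in r(v)+\mathfrak m$ for all $r\in R$, so it is good. But $\lambda(v')=0$, so $\langle v'\rangle\le\langle v\rangle\cap\ker\lambda$. This contradicts minimality.

Hence $v$ defines a homomorphism $S(E)\to O$, and the preimage of $\mathfrak m$ lies over $\mathfrak q$. It follows that for any homomorphism $R\to k$, the finitely generated $k$-algebra $k\otimes_RB$ is nonzero. It therefore has a $k$-point. ∎

**Lemma 4.** *Let $(O,\mathfrak m)$ be a rank one valuation ring of an algebraically closed field $L$ of characteristic $p$. Let $E$ be faithful and $v\in E_L$ generic. If $r(v)\in O$ for all $r\in R$, then $\lambda(v)\in O$ for all $\lambda\in E^*$.*

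*Proof.* Suppose that the finite group $\Lambda=\{\lambda(v):\lambda\in E^*\}$ is not contained in $O$. The polynomial
$$g(X)=\prod_{a\in\Lambda\cap O}(X-a)\in O[X]$$
is additive. Put $w=g(v)$. Then $w\neq0$, and every nonzero element of $g(\Lambda)=\{\lambda(w):\lambda\in E^*\}$ lies outside $O$. Therefore
$$X\prod_{0\ne b\in g(\Lambda)}(1-X/b)=X-\sum_{i\ge1}m_iX^{p^i}\quad\text{with all }m_i\in\mathfrak m .$$
This polynomial kills $w$, so $w=\sum m_i\Phi^iw$.

Let $\pi\neq0$ be a coefficient $m_i$ of least valuation, and put $M=\sum_{j\ge1}O\,\Phi^jw$. Applying $\Phi^j$ to the last relation gives $\Phi^jw\in\pi M$, so $M=\pi M$. As $O$ has rank one, $O[1/\pi]=L$. Thus $M$ is an $L$-vector space. Also $M\subseteq\sum_{i\ge1}O\,\Phi^iv$.

Apply Lemma 1 to the set of $x\in E_L$ with $r(x)\in O$ for all $r\in R$. It shows that $r(v+s\Phi w)\in O$ for every $s\in L$. A nonconstant polynomial maps $L$ onto $L$, so every $r\in R$ is constant on this line.

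All but finitely many points of the line are generic. By Lemma 2(b) they lie in the finite set $W(E)v$, a contradiction. ∎

*Proof of A(1).* Lemmas 2 and 3 give bijectivity on $k$-points, for every $k$. Two primes of $B$ over the same prime of $R$ are kernels of homomorphisms to a common algebraically closed field that agree on $R$. So the map to $\operatorname{Spec}R$ is also bijective.

For the topology we test with rank one valuations, as in the arc-topology [BM]. Let $Z\subseteq\operatorname{Spec}R$ have closed preimage $V(I)\subseteq\operatorname{Spec}B$. Then $Z$ is the image of $\operatorname{Spec}B/I$, so it is closed provided that it is stable under specialization [St, Tag 00HY].

The ring $R$ has finite Krull dimension, since each $R_E$ has finite transcendence degree. It therefore suffices to consider $\mathfrak p\in Z$ and $\mathfrak q\supsetneq\mathfrak p$ with no prime strictly between them.

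The one-dimensional local domain $D=(R/\mathfrak p)_{\mathfrak q}$ is dominated by a rank one valuation ring $O$ with algebraically closed fraction field $L$. To see this, take any valuation ring of an algebraically closed field that dominates $D$, and a nonzero nonunit $a\in D$. Localize the valuation ring at the smallest prime containing $a$, and factor out the largest prime not containing $a$. The ring $D$ still embeds, because its only nonzero prime contains $a$.

By Lemmas 3 and 2(a), the map $R\to L$ is evaluation at a generic point of a faithful $E$. By Lemma 4 it extends to $S(E)\to O$. So $\mathfrak p\subset\mathfrak q$ lifts to an inclusion of primes of $S(E)$. The preimage of $Z$ is closed, so $\mathfrak q\in Z$. This proves the assertion about $\operatorname{Spec}R$.

Finally, suppose the preimage of $Z\subseteq\operatorname{Hom}(R,k)$ is the zero set of an ideal $I\subseteq B$. The two preimages of $V(I)$ in $\operatorname{Spec}(B\otimes_RB)$ have the same $k$-points. This scheme has finite type over $\mathbb F_p$, so the two closed sets coincide. Thus $V(I)$ is a union of fibres over $\operatorname{Spec}R$. By the above it is the preimage of a closed set $V(J)$, and by Lemma 3, $Z$ is the zero set of $J$. ∎

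## 3. Proof of Theorem A(2)

Lemmas 2 and 3 show that the $Y_E$ partition $\operatorname{Spec}R$. Fix a faithful $E$ of rank $d$, and write
$$A=R_E,\quad S=S(E),\quad K=\operatorname{Frac}A,\quad \Omega=\operatorname{Frac}S,\quad W=W(E).$$
Take $k=\overline\Omega$, and let $v\in E_k$ be the tautological point.

**Step 1: $\Omega/K$ is finite and normal, with automorphism group $W$.**

A $K$-embedding $\Omega\to k$ is a generic point that agrees with $v$ on $R$. By Lemma 2(b), these embeddings are exactly the elements of $W$. A transcendental extension would have infinitely many such embeddings. So $\Omega/K$ is algebraic, hence finite, and every embedding preserves $\Omega$.

**Step 2: $T_E$ exists and $\operatorname{Frac}(T_E^W)=K$.**

Among the Frobenius subrings
$$T=\mathbb F_p[z_1,\dots,z_d],\qquad z_j=x_j^{p^{a_j}},$$
that contain $A$, choose one with $\sum a_j$ maximal. This is possible because $p^{\sum a_j}\le[\Omega:K]$. We claim that $\operatorname{Frac}T$ is separable over $K$.

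Otherwise $\operatorname{Frac}T$ has a nonzero $K$-derivation, say $z_j\mapsto u_j$. Regard the $u_j$ as constants in $k$, and consider the derivation $\partial=\sum u_j\,\partial/\partial z_j$ of $k\otimes T$. Then $(\partial r)(v)=0$ for all $r\in A$.

Since $P_tz_j=z_j+t^{p^{a_j}}z_j^p$, the chain rule shows that $\partial$ commutes with $P_t$. So Lemma 1 applies to the common zero set of the functions $\partial r$, $r\in A$. This set contains the generic point $v$, and hence $\partial A=0$.

The constant-coefficient derivations that kill $A$ form a vector space defined over $\mathbb F_p$. It is graded, because $A$ is. It therefore contains a nonzero $\mathbb F_p$-combination of derivations $\partial/\partial z_j$ having a common value of $a_j$. After a linear change of the corresponding $x_j$ and renumbering, this combination is $\partial/\partial z_1$. Then $A\subseteq\mathbb F_p[z_1^p,z_2,\dots,z_d]$, contradicting maximality. This proves the claim.

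As $\Omega/\operatorname{Frac}T$ is purely inseparable, $\operatorname{Frac}T$ is the separable closure $K^s$ of $K$ in $\Omega$. Since $T$ is normal and $S$ is integral over it,
$$T=S\cap K^s.\tag{2}$$
The fraction field of any Frobenius subring containing $A$ contains $K^s$, so that subring contains $T$. Thus $T=T_E$. By (2) and Step 1, $W$ preserves $T$ and $K^s/K$ is Galois with group $W$. Hence $\operatorname{Frac}(T^W)=K$.

**Step 3: $A$ and $T^W$ agree along the stratum.**

The ring $\widetilde A=T^W$ is finitely generated, is closed under the $P^i$, and contains $A$. Put $M=\widetilde A/A$ and
$$J=\bigcap_{b\in M}\sqrt{\operatorname{ann}_A(b)} .$$
For $a\in J$ we have $A[a^{-1}]=\widetilde A[a^{-1}]$. A common denominator for a finite set of algebra generators of $\widetilde A$ lies in $J$, so $J\ne0$.

We check that $J$ is closed under the $P^i$. If $a^mb=0$ in $M$, then $(P_ta)^mP_tb=0$ in $M[t]$. Suppose that a prime $\mathfrak p$ of $A$ omits some coefficient of $P_ta$. By McCoy's theorem, a polynomial with a unit coefficient is not a zero divisor. Applying this over the square-zero extension $A_{\mathfrak p}\oplus M_{\mathfrak p}$ gives $P_tb=0$ in $M_{\mathfrak p}[t]$, and so $b=0$ in $M_{\mathfrak p}$. Thus every prime containing $\operatorname{ann}(b)$ contains all $P^ia$, as required.

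Let $I$ be the kernel of $A\to\prod_{F<E}S(F)$. This ideal is also closed under the $P^i$. It is nonzero, because $A$ is a domain of transcendence degree $d$ by Step 1.

By Lemma 1, a nonzero ideal of $A$ closed under the $P^i$ cannot vanish at a generic point. On the other hand, $I$ vanishes at every non-generic point. So the open set
$$U=\operatorname{Spec}A\setminus V(IJ)$$
has preimage exactly $\operatorname{Spec}S[e_E^{-1}]$ in $\operatorname{Spec}S$. Since $\operatorname{Spec}S\to\operatorname{Spec}\widetilde A$ is surjective, the preimage of $U$ in $\operatorname{Spec}\widetilde A$ is $\operatorname{Spec}\widetilde A[e_E^{-q}]$.

The map $\operatorname{Spec}\widetilde A\to\operatorname{Spec}A$ is an isomorphism outside $V(J)$. Hence
$$Y_E=U\cong\operatorname{Spec}\widetilde A[e_E^{-q}].$$
This is an open subscheme of the reduced closed subscheme $\operatorname{Spec}A\subseteq\operatorname{Spec}R$.

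Finally, the geometric points of $\operatorname{Spec}T[e_E^{-q}]$ correspond to the generic points of $E_k$, and $W$ acts freely on them. The quotient map to $Y_E$ is therefore finite étale, so $Y_E$ is smooth of dimension $d$. ∎

## 4. Proof of Theorem B

The ring $R$ is graded and stable, since it is generated by images of the rings $H^*(U(m))$. Its image $R_E$ is generated by the coefficients of the polynomials
$$c_\rho(X)=\prod_{\lambda\in E^*}\big(X+\lambda^{p^\delta}\big)^{m_\rho(\lambda)},\qquad\rho\in\Sigma .$$
Unique factorization gives the description of $\mathcal C(R)$, as in [GL, Lemma 7.2]. It also shows that $u\in N(E)$ if and only if $\lambda(u)=0$ for every $\lambda$ occurring in some $\rho|_E$. This is the criterion for faithfulness.

Let $E$ be faithful, and let $T'$ be the ring displayed in the theorem. The subspaces $\operatorname{span}\{\lambda:\nu(\lambda)\le a\}$ form an exhaustive filtration of $E^*$. A basis adapted to this filtration exhibits $T'$ as a Frobenius subring. Each factor $(X+\lambda^{p^\delta})^{m_\rho(\lambda)}$ lies in $T'[X]$, so $T_E\subseteq T'$.

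Conversely, if $m_\rho(\lambda)>0$, then $-\lambda^{p^\delta}$ is a root of multiplicity $m_\rho(\lambda)$ of $c_\rho\in K[X]$. Its inseparable degree over $K$ therefore divides $m_\rho(\lambda)$. So $\lambda^{p^{\nu(\lambda)+\delta}}$ is separable over $K$, and it lies in $T_E$ by (2). ∎

**Example.** The inseparability is unbounded even when the category is fixed. For $p$ odd and $m\ge1$, let
$$G=\langle a,b\mid a^{p^{m+1}}=b^{p^{m+1}}=1,\ bab^{-1}=a^{1+p}\rangle .$$
The subgroup $E=\langle a^{p^m},b^{p^m}\rangle$ is central of rank two. It contains every elementary abelian subgroup, since $G$ is metacyclic. So the categories of $H^*(G)$ and of its Chern subring both consist of the inclusions between subgroups of $E$. Let $x,y$ be the basis of $E^*$ dual to $a^{p^m},b^{p^m}$.

The faithful characters of $\langle a\rangle$ have orbits of size $p^m$. Hence an irreducible representation that is nontrivial on $a^{p^m}$ has degree divisible by $p^m$, and induction from $\langle a,b^{p^m}\rangle$ attains this degree. The character $y$ extends to $G$. Thus the Chern subring has $T_E=\mathbb F_p[x^{p^m},y]$.

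Replacing the order of $a$ by $p^{m+2}$ gives a central extension of $G$ by $\mathbb Z/p$. The preimage of $E$ is $\mathbb Z/p^2\times\mathbb Z/p$, and the extension class restricts to a nonzero multiple of $x$. So $H^*(G)$ has $T_E=\mathbb F_p[x,y]$. The map of spectra is a homeomorphism, but it has degree $p^m$ on the open stratum.

## 5. Proof of Theorem C

### Arbitrary spectra

We use two known facts about an elementary abelian $p$-group $V$.

* No nonzero Steenrod submodule of $H^*(V)$ consists of nilpotent elements ([Sch, Lemma 2.6.5]; see [GHS, §2]).
* (Lannes [La]; see [Sch, §8.1].) Let $Y$ be connected and nilpotent, with finite fundamental group and mod $p$ cohomology of finite type. Then maps $BV\to Y$ that agree in mod $p$ cohomology are homotopic.

Theorem C(1) follows from the next lemma, applied to the even suspensions of $h$. The proof uses Brown–Comenetz duality to remove the finite type hypothesis.

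**Lemma 5.** *Let $u,u'\in h^0(BV)$ agree at the base point. They induce the same map $H^*(\Omega^\infty h;\mathbb F_p)\to S(V)$ if and only if $u-u'$ is phantom.*

*Proof.* Maps that are homotopic on all finite skeleta agree in cohomology. For the converse, subtract the common constant class and regard $u,u'$ as maps $\Sigma^\infty BV\to h$. Suppose they differ on a finite skeleton $X$.

The homotopy groups of $\Sigma^\infty BV$ are finite $p$-groups. So the inclusion $\Sigma^\infty X\to\Sigma^\infty BV$ is killed by some $p^N$. It extends to a map $j:Q\to\Sigma^\infty BV$, where $Q$ is the cofibre of $p^N$ on $\Sigma^\infty X$. Then $uj\ne u'j$. Choose a homomorphism $\xi:[Q,h]\to\mathbb Q/\mathbb Z$ that separates them.

Since $Q$ is finite, Brown representability gives a spectrum $\mathbb I$ and a natural isomorphism
$$[-,\mathbb I]\cong\operatorname{Hom}([Q,-],\mathbb Q/\mathbb Z).$$
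The homotopy groups of $\mathbb I$ are finite $p$-groups. The character $\xi$ corresponds to a map $\alpha:h\to\mathbb I$, and evaluation at $j$ shows that $\alpha u\ne\alpha u'$.

The base component of $\Omega^\infty\mathbb I$ is an H-space satisfying the hypotheses of Lannes's theorem. So $\alpha u$ and $\alpha u'$ induce different maps to $H^*(V)$, and hence so do $u$ and $u'$. The image of $u^*-u'^*$ is then a nonzero Steenrod submodule of $H^*(V)$, so it is nonzero in $S(V)$. ∎

### Landweber exact theories

From now on $h$ is Landweber exact of height $n\geq1$. Let $V$ have rank $d\ge1$, and put $\Gamma=h^*(BV)$. Let $x_\lambda\in\Gamma$ be the Euler class of $\lambda\in V^*$, and put $\varepsilon=\prod_{\lambda\ne0}x_\lambda$.

We use two standard properties of formal group laws. First, $x_\lambda-x_\mu$ is a unit multiple of $x_{\lambda-\mu}$. Second, $[p](X)\equiv v_jX^{p^j}+(\text{higher terms})$ modulo $I_j$.

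**Lemma 6.** *We have $\Gamma=h^*[[x_1,\dots,x_d]]/([p](x_1),\dots,[p](x_d))$, where the $x_i$ are the Euler classes of any basis of $V^*$. Multiplication by $p$ is injective on $\Gamma$.*

*Proof.* This is standard; we include a proof that needs no completeness assumption. Call an $h^*$-module $M$ exact if each $v_j$ is injective on $M_j=M/I_jM$. For such $M$, multiplication by $[p](x)$ is injective on every $M_j[[x]]$, as one sees from lowest terms. Apply the snake lemma to this multiplication on
$$0\to M_j[[x]]\xrightarrow{v_j}M_j[[x]]\to M_{j+1}[[x]]\to0 .$$
It shows that $M[[x]]/[p](x)$ is exact.

If $M=h^*(Y)$ is exact, the Gysin sequence of $Y\times B\mathbb Z/p\to Y\times\mathbb CP^\infty$ identifies this quotient with $h^*(Y\times B\mathbb Z/p)$. Induct on $d$. ∎

For complete local theories, the next lemma is part of the character theory of [HKR].

**Lemma 7.** *The following are equivalent:*

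(a) $d>n$;

(b) *$\varepsilon$ is nilpotent;*

(c) *the restriction map $\Gamma\to\prod_{U<V}h^*(BU)$ is injective;*

(d) $\varepsilon=0$.

*Proof.* Put $\mathfrak a=(x_1,\dots,x_d)$.

(a)⇒(b). Lift the $x_\lambda$ to power series without constant term and divide successively by the factors $X-x_\lambda$. This gives, over $\Gamma$,
$$[p](X)=g(X)\prod_{\lambda\in V^*}(X-x_\lambda)+s(X),\qquad\deg s<p^d .$$
Every $x_\lambda$ is a root of $s$. So the Vandermonde determinant of the $x_\lambda$ kills the coefficients of $s$. This determinant divides a power of $\varepsilon$.

Let $\mathfrak t$ be the ideal of $\varepsilon$-power torsion. Comparing coefficients gives $v_j\in\mathfrak a+\mathfrak t$ for all $j<d$. These $v_j$ generate the unit ideal, since $d>n$. So $\mathfrak t$ contains $1-a$ for some $a\in\mathfrak a$ of degree zero. This element is a unit, so $\varepsilon$ is nilpotent.

(b)⇒(c). Let $z$ restrict to zero on all proper subgroups. By Lemma 6, $z\in(x_\lambda)$ for every $\lambda\neq0$. So $z$ is killed by the series $[p](X)/X=p+\cdots$ evaluated at $x_\lambda$, which gives $pz\in x_\lambda z\Gamma$. Iterating, for every $m$ there is an $N$ with $p^Nz\in\varepsilon^mz\Gamma$. By (b) and Lemma 6, $z=0$.

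(c)⇒(d). The class $\varepsilon$ restricts to zero on every proper subgroup.

(d)⇒(a). If $d\le n$, then $h^*/I_d$ is a nonzero $\mathbb F_p$-algebra, and $\Gamma$ maps onto
$$(h^*/I_d)[x_1,\dots,x_d]/\mathfrak a^{p^d}.$$
The image of $\varepsilon$ is the product of all nonzero $\mathbb F_p$-linear forms. This has degree $p^d-1$ and is nonzero. ∎

Let $f:E\to F$ lie in $\mathcal A^{(n)}$, and let $u\in h^*(BG)$. The class $f^*(u|_F)-u|_E$ vanishes on all subgroups of rank at most $n$. By Lemma 7 and induction on the rank, it vanishes on $E$. Thus $\mathcal A^{(n)}\subseteq\mathcal C(\operatorname{Ch}_h(G))$.

The reverse inclusion follows from C(1) and the next proposition, applied to the inclusion of $V$ and to $f|_V$, for each $V\le E$ of rank at most $n$.

**Proposition 8.** *Let $V$ have rank at most $n$, and let $\varphi,\psi:V\to G$ be homomorphisms. If $\varphi^*u-\psi^*u$ is phantom for all $u\in h^{\rm even}(BG)$, then $\varphi$ and $\psi$ are conjugate.*

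*Proof.* We may assume $V\neq0$. By Lemma 7 there is a ring homomorphism $\tau:\Gamma\to L$ to a field with $\tau(\varepsilon)\ne0$. The elements $\tau(x_\lambda)$ are then distinct.

The telescope of the skeleta of $BV$ is a union of two subcomplexes, each a disjoint union of finite complexes. So a product of two phantom classes is zero, and $\tau$ kills all phantom classes.

For a closed subgroup $H\le G$ and a homomorphism $\sigma:V\to H$, let
$$\tau_\sigma:L\otimes_{\mathbb Z} h^{\rm even}(BH)\to L$$
be the $L$-algebra map that extends $\tau\sigma^*$. The hypothesis gives $\tau_\varphi=\tau_\psi$ for $H=G$.

Let $C$ be the centralizer of $\varphi(V)$. We claim that, for $H=C$,
$$\sigma\ne\varphi\ \Longrightarrow\ \tau_\sigma\neq\tau_\varphi .\tag{3}$$
Choose $w\in V$ with $\sigma(w)\neq\varphi(w)$. Since $\varphi(w)$ is central in $C$, these elements are not conjugate in $C$. So some representation $\rho$ of $C$ has $\sigma^*\rho\not\cong\varphi^*\rho$. The map $\tau_\sigma$ sends the $h$-theory Chern polynomial of $\rho$ to $\prod_\lambda(X+\tau(x_\lambda))^{m_\lambda}$, where $m_\lambda$ is the multiplicity of $\lambda$ in $\sigma^*\rho$. This polynomial determines the $m_\lambda$, which proves (3).

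Let $\operatorname{tr}$ be the Becker–Gottlieb transfer from $BC$ to $BG$. For a closed subgroup $H$, Feshbach's double coset formula [F] states that
$$(\operatorname{tr}y)|_H=\sum_Z\chi_c(Z)\,\operatorname{tr}_{H\cap gCg^{-1}}^H(c_g^*y).$$
Here $Z$ runs over the finitely many components of the orbit-type strata of $H\backslash G/C$. The element $g$ represents a chosen point of $Z$, the map $c_g$ is $a\mapsto g^{-1}ag$, and $\chi_c$ is the compactly supported Euler characteristic.

Take $H=\sigma(V)$ for a homomorphism $\sigma:V\to G$. By the projection formula, a transfer from a proper subgroup of $H$ is killed by the Euler class of a nontrivial character of $H$. So $\tau_\sigma$ kills it. What remains is
$$\tau_\sigma(\operatorname{tr}y)=\sum_{Z\in\pi_0((G/C)^{\sigma(V)})}\chi(Z)\,\tau_{\sigma_Z}(y),\qquad \sigma_Z=g^{-1}\sigma g:V\to C.\tag{4}$$
This formula extends $L$-linearly.

By (3), we can choose $y\in L\otimes h^{\rm even}(BC)$ such that $\tau_\varphi(y)=1$, while $\tau_\sigma(y)=0$ for each $\sigma\ne\varphi$ among the finitely many $\varphi_Z$ and $\psi_Z$.

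We have $g^{-1}\varphi g=\varphi$ only when $gC$ is the identity coset. This coset is an isolated fixed point of $\varphi(V)$, because $(\mathfrak g/\mathfrak c)^{\varphi(V)}=0$. So (4) gives $\tau_\varphi(\operatorname{tr}y)=1$.

If $\psi$ were not conjugate to $\varphi$, no $\psi_Z$ would equal $\varphi$, and (4) would give $\tau_\psi(\operatorname{tr}y)=0$. This contradicts $\tau_\varphi=\tau_\psi$. ∎

This completes the proof of Theorem C.
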